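\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand\tr{\operatorname{tr}}
\newcommand\spt{\operatorname{spt}}
\newcommand\dist{\operatorname{dist}}
\newcommand\mc{\operatorname{H}}
\newcommand\D{\operatorname{D}}
\newcommand\Div{\operatorname{div}}
\newcommand\interior{\operatorname{int}}
\newcommand\R{\mathbb{R}}

\title[The Outermost Generalized Apparent Horizon]{A Direct Construction of the Outermost Generalized Apparent Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eichmair's theorem that the outermost generalized apparent horizon exists and is outer area minimizing. The proof uses neither Jang's equation nor the regularity theory for stable hypersurfaces.
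\end{abstract}

\maketitle

This note contains a new proof of the following conjecture from \cite{BrayKhuri}, which was settled by M. Eichmair in \cite{GAH}:

\begin{conjecture}[H. Bray, T. Ilmanen] \label{conj}
If a complete asymptotically flat initial data set of dimension $2 \leq n \leq 7$ contains a generalized trapped surface, then exactly one such surface encloses all the others. This surface is a generalized apparent horizon, and no hypersurface enclosing it has smaller area.
\end{conjecture}

\section{Introduction, Overview, Notation}

An initial data set $(M^n,g,p)$ consists of a complete Riemannian manifold with $\mathcal{C}^3$-metric and a symmetric $(0,2)$-tensor $p$ of class $\mathcal{C}^1$. It is asymptotically flat if, outside a compact set, it is a finite union of ends diffeomorphic to the exterior of a ball in $\R^n$, on which
\begin{equation} \label{eqn: decay}
|g_{ij}-\delta_{ij}| + |x||\partial_k g_{ij}| = O(|x|^{-a}), \qquad |p_{ij}| = O(|x|^{-b})
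\end{equation}
with $a>0$ and $b>1$. We single out one end. Whenever an open set is said to be bounded by a hypersurface, it is understood to lie locally on one side of it.

\begin{definition}[\cite{BrayKhuri}]
Let $U \subset M$ be an open set that misses a neighborhood of infinity in the chosen end and contains one in every other end. Suppose that $\Sigma=\partial U$ is a compact embedded $\mathcal{C}^2$-hypersurface, and let $\mc_\Sigma$ be the tangential divergence of the unit normal pointing out of $U$. Then $\Sigma$ is a generalized trapped surface if $\mc_\Sigma \leq |\tr_\Sigma(p)|$, and a generalized apparent horizon if $\mc_\Sigma = |\tr_\Sigma(p)|$. We say that $\partial U'$ encloses $\partial U$ if $U \subset U'$.
\end{definition}

Conjecture \ref{conj} will be deduced from the main theorem of \cite{GAH}, which we prove in its refined form \cite[Theorem 5.1]{GAH}:

\begin{theorem} \label{thm: main}
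Let $(M^n,g,p)$ be an initial data set with $2 \leq n \leq 7$, and let $\Omega \subset M$ be bounded and open with $\mathcal{C}^2$-boundary $\partial_1\Omega \,\dot\cup\, \partial_2\Omega$. Suppose that $\mc_{\partial_1\Omega} > |\tr_{\partial_1\Omega}(p)|$ for the normal pointing out of $\Omega$, and that $\mc_{\partial_2\Omega} \leq |\tr_{\partial_2\Omega}(p)|$ for the normal pointing into $\Omega$. There is a unique open set $\Omega' \subset \Omega$ with $\partial\Omega' = \partial_1\Omega \,\dot\cup\, \Sigma$ such that:
\begin{enumerate}
\item[(i)] $\Sigma$ is a closed embedded hypersurface, of class $\mathcal{C}^{2,\alpha}$ for every $\alpha \in (0,1)$, and $\mc_\Sigma = |\tr_\Sigma(p)|$ for the normal pointing into $\Omega'$.
\item[(ii)] If $\Omega'' \subset \Omega$ is open with $\mathcal{C}^2$-boundary $\partial_1\Omega \,\dot\cup\, \Sigma''$, and $\mc_{\Sigma''} \leq |\tr_{\Sigma''}(p)|$ for the normal pointing into $\Omega''$, then $\Omega' \subset \Omega''$.
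\item[(iii)] $\Sigma$ minimizes area with respect to variations in $\bar\Omega'$.
\end{enumerate}
\end{theorem}

For $p \equiv 0$ one can argue by minimizing area, see \cite[\S4]{HuiIlm}. For general $p$ no variational principle is available, and horizons have been produced from the blow-up of Jang's equation discovered by R. Schoen and S.-T. Yau \cite{PMTII}. For marginally outer trapped surfaces this was carried out by L. Andersson and J. Metzger \cite{AM} and by Eichmair \cite{Plateau}; see also the survey \cite{AEM}. The proof of Theorem \ref{thm: main} in \cite{GAH} solves a Jang-type equation with two regularization parameters and removes them in turn. It repeats this construction to enclose two horizons by a third. Finally, it derives a stability inequality and adapts the proofs of R. Schoen and L. Simon \cite{SchoenSimon} in order to control increasing sequences of horizons.

Like \cite{KrieHay, HuiIlm, AM, GAH}, we exhaust the union of all trapped regions by an increasing sequence. The proof is shortened by two observations.

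First, the members of the sequence need not be horizons. Since $|\tr_\Sigma(p)| \geq 0$, the least area enclosure of a trapped region is again trapped. It is also outer minimizing, so its mean curvature is bounded from both sides (Section \ref{sec: hulls}). The horizon equation is verified only once, at the end, where it follows from maximality (Section \ref{sec: outermost}).

Second, the monotonicity of the sequence can take the place of stability. We blow up the limit at a boundary point $x$, using as scales the distances from $x$ to the members of the sequence. These members then survive as a barrier that lies in the tangent cone and misses its vertex. Such a barrier forces the cone to contain a half-space (Section \ref{sec: cones}). It follows that $x$ has density one, and Allard's theorem applies (Section \ref{sec: limits}).

The regularity results that we quote are the classical theorems on almost minimizing boundaries, on varifolds with bounded mean curvature, and on linear elliptic equations. They are stated in Appendix \ref{sec: appendix}. The uniform estimates for the auxiliary horizons of \cite[Theorem 1.1]{GAH} are not needed, and we do not reprove them.

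Several of the devices below are borrowed. Least area enclosures are used as in \cite{HuiIlm}; see also \cite{Spadaro}, where they are combined with the estimates of \cite{SchoenSimon}. Mean curvature inequalities for closed sets, and their behavior under limits, follow \cite{White16}. The maximality argument is H. Ishii's version of the Perron method \cite{Ishii}. Rescaling by the gap between two hypersurfaces and sweeping with dilations go back to work of R. Hardt and L. Simon \cite{HardtSimon, Simon87}. One-sided minimization is used to bound multiplicity in \cite{White00} and \cite{GAH}, and its formulation (\ref{eqn: outer}) can be found in \cite{DPL}.

\medskip
\noindent\emph{Notation.} For a tangent vector $\xi \neq 0$ and a $\mathcal{C}^2$-function $\phi$ with $\D\phi \neq 0$ we write
\[
f(\xi) := \left| \tr_M(p) - \frac{p(\xi,\xi)}{|\xi|^2} \right|, \qquad \mc(\phi) := \Div \frac{\D\phi}{|\D\phi|}.
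\]
Thus $f \geq 0$ is locally Lipschitz, and $f(\nu) = |\tr_\Sigma(p)|$ if $\nu$ is normal to $\Sigma$.

Let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$. Fix $\tau>0$ so small that $\{|\rho|<\tau\}$ is a disjoint union of collars $T_1 \supset \partial_1\Omega$ and $T_2 \supset \partial_2\Omega$ on which $\rho$ is $\mathcal{C}^2$, and that
\begin{equation} \label{eqn: collar}
\Delta\rho = \mc(\rho) > f(\D\rho) \geq 0 \quad \text{on } T_1.
\end{equation}
We work in the open manifold $N := \Omega \cup T_1 \cup T_2$, and we put
\[
I := T_2 \setminus \Omega, \qquad J := T_1 \setminus \Omega, \qquad \kappa := \sup\nolimits_N f.
\]
Closures, boundaries and the perimeter $P$ of subsets of $N$ are taken relative to $N$, and $|G|$ is the volume of $G$. A \emph{$\mathcal{C}^k$-domain} is the closure of an open set bounded by an embedded $\mathcal{C}^k$-hypersurface, which we orient by the outward normal. A set $G \subset N$ of finite perimeter is \emph{admissible} if $G \triangle I \Subset N$. An admissible set $E$ is \emph{outer minimizing} if $P(E) \leq P(G)$ for all admissible $G \supset E$. By the general inequality
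\begin{equation} \label{eqn: submodular}
P(E \cup G) + P(E \cap G) \leq P(E) + P(G),
\end{equation}
such a set satisfies
\begin{equation} \label{eqn: outer}
P(E \cap G) \leq P(G) \quad \text{for all } G \Subset N \text{ of finite perimeter.}
\end{equation}
Convergence of closed sets is always local Hausdorff convergence.

\section{Existence of Outer Minimizing Trapped Regions} \label{sec: hulls}

In this section we introduce a class of trapped regions that is closed under finite unions and under least area enclosures.

\begin{definition}
A closed set $E$ satisfies $\mc \leq f$ in the barrier sense if $\mc(\phi)(x) \leq f(\D\phi(x))$ whenever $\phi$ is $\mathcal{C}^2$ near $x \in E$, $\D\phi(x) \neq 0$, and $\phi|_E$ has a local maximum at $x$.
\end{definition}

For a $\mathcal{C}^2$-domain this is the inequality $\mc_{\partial E} \leq f(\nu)$. The condition evidently passes to finite unions.

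\begin{lemma} \label{lem: barrier}
\emph{(a)} Suppose that closed sets $E_i$ satisfy $\mc \leq f_i$ in the barrier sense for metrics $g_i$. If $E_i \to E$, $g_i \to g$ in $\mathcal{C}^1_{loc}$, and $f_i \to f$ locally uniformly, then $E$ satisfies $\mc \leq f$ in the barrier sense for $g$.

\emph{(b)} Let $E$ be a $\mathcal{C}^{1,\alpha}$-domain whose boundary has bounded distributional mean curvature. If $E$ satisfies $\mc \leq f$ in the barrier sense, then $\mc_{\partial E} \leq f(\nu)$ almost everywhere.
\end{lemma}

\begin{proof}
(a) Let $\phi$ be a test function at $x \in E$. Subtracting $|\cdot - x|^4$ in a chart makes the maximum strict. Then $\phi|_{E_i}$ has local maxima at points $x_i \to x$, and we pass to the limit in the inequalities at $x_i$.

(b) Locally $E = \{(y,z) : z \leq u(y)\}$. By Theorem \ref{thm: elliptic}, $u$ has a second order Taylor polynomial $w$ at almost every $y_0$. Test with $\phi = z - w(y) - \eta|y-y_0|^2$ and let $\eta \searrow 0$.
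\end{proof}

The next condition serves to make least area enclosures regular. We will never need a bound for the constant in it.

\begin{definition}
A set $E \subset N$ with $E \setminus I \Subset N$ is thick if it is the closure of its interior and if, for some $\Lambda \geq 0$,
\begin{equation} \label{eqn: thick}
P(G \cup E) \leq P(G) + \Lambda |E \setminus G| \quad \text{for all admissible } G.
\end{equation}
A trapped region is a thick set that contains $I$ and satisfies $\mc \leq f$ in the barrier sense.
\end{definition}

Taking $G = I$ shows that trapped regions are admissible.

\begin{lemma} \label{lem: basic}
\emph{(a)} The union of two thick sets is thick. Hence the union of two trapped regions is a trapped region.

\emph{(b)} If $A$ is a $\mathcal{C}^2$-domain with compact boundary, in $N$ or in $M$, and if $(A \cap N) \setminus I \Subset N$, then $A \cap N$ is thick. In particular, $I$ is a trapped region.

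\emph{(c)} $P(G \setminus J) \leq P(G)$ for every admissible $G$.

\emph{(d)} Every trapped region is disjoint from $T_1$.
\end{lemma}

\begin{proof}
For (a), apply (\ref{eqn: thick}) twice.

Let $A$ be a $\mathcal{C}^2$-domain in $N$ of finite perimeter. Let $X$ be a $\mathcal{C}^1$-vector field near $A$ with $|X| \leq 1$ that equals the outward normal on $\partial A$. If $G$ has finite perimeter and $A \setminus G \Subset N$, then the divergence theorem and (\ref{eqn: submodular}) give
\[
\int_{A \setminus G} \Div X \geq P(A) - P(A \cap G) \geq P(G \cup A) - P(G).
\]
For (b), let $X$ be a compactly supported extension of the normal and $\Lambda = \sup|\Div X|$. For (c), take $A = J$ and $X = -\D\rho$, replace $G$ by $N \setminus G$, and use (\ref{eqn: collar}).

If a trapped region $E$ met $T_1$, then $\rho$ would attain its maximum on $E \cap T_1$, because $E \setminus I \Subset N$. Testing with $\rho$ at that point contradicts (\ref{eqn: collar}). This proves (d).
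\end{proof}

\begin{proposition} \label{prop: hull}
Every trapped region $E$ lies in an outer minimizing trapped region $\hat E$ which is a $\mathcal{C}^{1,\alpha}$-domain with distributional mean curvature $0 \leq \mc_{\partial\hat E} \leq \kappa$.
\end{proposition}

\begin{proof}
Minimize perimeter among admissible sets containing $E$. By Lemma \ref{lem: basic} (c) and (d) we may restrict to sets between $I$ and $I \cup \Omega$, so a minimizer $\hat E$ exists. It is outer minimizing. For every admissible $G$,
\begin{equation} \label{eqn: almost}
P(\hat E) \leq P(G \cup E) \leq P(G) + \Lambda|E \setminus G| \leq P(G) + \Lambda|\hat E \setminus G|.
\end{equation}
By Theorem \ref{thm: almost minimizers} we may take $\hat E$ to be a $\mathcal{C}^{1,\alpha}$-domain whose boundary has bounded mean curvature. This domain contains $\interior E$, and hence $E$. It is thick, since (\ref{eqn: submodular}) and (\ref{eqn: almost}), applied to $G \cap \hat E$, give
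\[
P(G \cup \hat E) - P(G) \leq P(\hat E) - P(G \cap \hat E) \leq \Lambda|\hat E \setminus G|.
\]

A test function for $\hat E$ at a point of $E$ is also a test function for $E$. Away from $E$, the boundary of $\hat E$ locally minimizes area, so it is a $\mathcal{C}^2$-hypersurface with $\mc = 0 \leq f$. Thus $\hat E$ is a trapped region, and $\mc_{\partial\hat E} \leq \kappa$ by Lemma \ref{lem: barrier} (b). Outward variations show that $\mc_{\partial\hat E} \geq 0$.
\end{proof}

\section{Outer Minimizing Cones that Contain a Barrier} \label{sec: cones}

This section takes place in Euclidean space. Cones have their vertex at the origin, $B_r$ is the open ball of radius $r$ about the origin, and $B = B_1$.

\begin{lemma} \label{lem: cone}
Let $2 \leq n \leq 7$, and let $C \subsetneq \R^n$ be a closed cone such that
\begin{equation} \label{eqn: cone}
P(C \cap G) \leq P(G) \quad \text{for all bounded } G \text{ of finite perimeter.}
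\end{equation}
Suppose that $C$ contains a non-empty closed set $K$ with $0 \notin K$ that satisfies $\mc \leq 0$ in the barrier sense. Then $C$ contains a closed half-space with $0$ on its boundary.
\end{lemma}

\begin{proof}
We construct an area minimizing boundary in $B$ that passes through the origin and has $B \setminus C$ on one side.

Let $O_k := \{y \in \bar B : \dist(y,C) \geq 1/k\}$, and minimize $P(F) + |F|/k$ among bounded sets $F \supset O_k$. Intersecting with the convex set $\bar B$ increases neither term, so there is a minimizer $F_k \subset \bar B$. By Theorems \ref{thm: almost minimizers} and \ref{thm: elliptic} we may assume that $F_k$ is compact and is a $\mathcal{C}^2$-domain away from $O_k$. There its boundary has mean curvature $1/k$ for the normal pointing \emph{into} $F_k$.

We claim that $\lambda K \cap F_k = \emptyset$ for all $\lambda>0$. This holds for large $\lambda$, because $0 \notin K$. If the claim fails, there is a largest $\lambda$ for which $\lambda K$ meets $F_k$, say at $y$. By maximality, $\lambda K$ misses $\interior F_k$. Since $y \in \lambda K \subset C$, we have $y \notin O_k$. Near $y$ we can therefore write $F_k = \{\phi \geq 0\}$, where $\phi$ is $\mathcal{C}^2$ and $\D\phi \neq 0$. Then $\phi|_{\lambda K}$ has a local maximum at $y$, while $\mc(\phi)(y) = 1/k > 0$. This contradicts the assumption on $K$ and proves the claim.

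In particular, the open set $\R^n \setminus F_k$ accumulates at the origin. Lemma \ref{lem: density} gives constants $c, r_0 > 0$, independent of $k$, such that
\begin{equation} \label{eqn: vertex}
|B_r \setminus F_k| \geq c r^n \quad \text{for } 0 < r \leq r_0.
\end{equation}
Every bounded set $G \supset \bar B \setminus C$ competes with $F_k$, so $P(F_k) \leq P(G) + |G|/k$. Hence a subsequence of the $F_k$ converges in $L^1$ to a set $F$ with $B \setminus C \subset F \subset B$ that has least perimeter among bounded sets containing $B \setminus C$.

This obstacle can be dropped. Let $G \triangle F \Subset B$ and put $G^+ := G \cup (B \setminus C)$. The sets $G$ and $G^+$ agree outside a compact subset of $B$, and $B \setminus G^+ = C \cap (B \setminus G)$. So by (\ref{eqn: cone}),
\[
P(F) - P(G) \leq P(G^+) - P(G) = P(B \setminus G^+) - P(B \setminus G) \leq 0.
\]
By Theorem \ref{thm: almost minimizers}, we may take $F$ to be a $\mathcal{C}^1$-domain in $B$. It contains the open set $B \setminus C$, which accumulates at $0$, and it inherits (\ref{eqn: vertex}). Thus $0 \in \partial F$. Dilating about $0$, we see that the cone $\R^n \setminus C$ lies in the tangent half-space of $F$ at $0$.
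\end{proof}

\section{Regularity of Increasing Limits} \label{sec: limits}

The following proposition plays the part of the compactness theory in \cite[Appendix A]{GAH}. Note that it assumes no uniform $\mathcal{C}^{1,\alpha}$-bounds.

\begin{proposition} \label{prop: limit}
Let $E_1 \subset E_2 \subset \ldots$ be outer minimizing trapped regions which are $\mathcal{C}^1$-domains with distributional mean curvature $|\mc_{\partial E_i}| \leq \kappa$, and let $E$ be the closure of their union. Then $E$ is an outer minimizing $\mathcal{C}^{1,\alpha}$-domain with compact boundary, $|\mc_{\partial E}| \leq \kappa$, and $\interior E = \bigcup_i \interior E_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: the limit varifold.} By Lemma \ref{lem: basic} (d) we have $I \subset E_i \subset I \cup \Omega$. Hence $\partial E_i \subset \bar\Omega$ and $P(E_i) \leq P(I \cup \Omega)$, and $E_\infty := \bigcup_i E_i$ is admissible. For every admissible $G \supset E_\infty$,
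\[
P(E_\infty) \leq \liminf P(E_i) \leq \limsup P(E_i) \leq P(G).
\]
So $E_\infty$ is outer minimizing, and the choice $G = E_\infty$ shows that $P(E_i) \to P(E_\infty)$.

By Theorem \ref{thm: Allard}, a subsequence of the $\partial E_i$ converges to an integral varifold $V$ with mean curvature bounded by $\kappa$, and converges as sets to $\Sigma := \spt\|V\|$, which has volume zero. By lower semicontinuity, $\|V\|$ dominates the perimeter measure of $E_\infty$. The total masses agree, so these two measures are equal.

A point of $E$ that is interior to no $E_i$ is a limit of points of $\partial E_i$, and so lies in $\Sigma$. It follows that $|E \setminus E_\infty| = 0$ and $\partial E \subset \Sigma$. Thus $E$ is outer minimizing and $\|V\|$ is its perimeter measure, which gives $\Sigma \subset \partial E$. We conclude that
\[
\Sigma = \partial E, \qquad \interior E = \bigcup\nolimits_i \interior E_i.
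\]
It remains to prove that $V$ has density $\Theta(V,x) \leq 1$ at every $x \in \Sigma$. Then $\Sigma$ is an embedded $\mathcal{C}^{1,\alpha}$-hypersurface by Theorem \ref{thm: Allard} (c), and $E$, being the closure of its interior, lies locally on exactly one side of it.

\medskip
\emph{Step 2: blow-up.} Fix $x \in \Sigma$ and a chart centered at $x$ in which $g_{jk}(0) = \delta_{jk}$. If $x$ lies in no $E_i$, let $r_i$ be the Euclidean distance from $x$ to $E_i$, for $i$ large. Otherwise let $r_i = 1/i$. In both cases $r_i \searrow 0$, and the rescaled metrics $g_{jk}(r_i\,\cdot)$ tend to $\delta_{jk}$ in $\mathcal{C}^1_{loc}$. Along a subsequence, $r_i^{-1}V$ converges to a stationary cone $W$, and
\[
r_i^{-1}\Sigma \to Z := \spt\|W\|, \qquad r_i^{-1}E \to C
\]
for a closed set $C \supset Z$.

A closed ball disjoint from $Z$ eventually misses $r_i^{-1}\partial E$. So it eventually lies in $r_i^{-1}E$ if its center is in $C$, and eventually misses $r_i^{-1}E$ otherwise. Hence $C$ is the union of $Z$ with some components of $\R^n \setminus Z$, and is therefore a cone. Since $|Z|=0$, it also follows that $r_i^{-1}E \to C$ in $L^1_{loc}$. By lower semicontinuity, (\ref{eqn: outer}) implies (\ref{eqn: cone}). Lemma \ref{lem: density} applies to $E$ at every point of $\Sigma$, and its conclusion passes to the limit. Therefore
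\begin{equation} \label{eqn: no interior sheets}
Z \cap \interior C = \emptyset.
\end{equation}
In particular $C \neq \R^n$, as $0 \in Z$.

\medskip
\emph{Step 3: $C$ is a half-space.} If $x$ lies in some $E_i$, then $x \in \partial E_i$, and $C$ contains the tangent half-space of $E_i$ at $x$. Otherwise, a subsequence of $r_i^{-1}E_i$ converges to a closed set $K \subset C$ with $\dist(0,K) = 1$. The sets $r_i^{-1}E_i$ satisfy $\mc \leq r_i\kappa$ in the barrier sense for the rescaled metrics. So $K$ satisfies $\mc \leq 0$ by Lemma \ref{lem: barrier} (a), and Lemma \ref{lem: cone} applies. In both cases $C \supset \{y_n \leq 0\}$ after a rotation, and then $Z \subset \{y_n \geq 0\}$ by (\ref{eqn: no interior sheets}).

Let $\zeta$ be a smooth non-increasing function on $[0,\infty)$ that equals $1$ near $0$ and has compact support. Test the stationarity of $W$ with the field $\zeta(|y|)e_n$. Since the position vector is tangent to the cone $W$, we obtain
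\[
\int \zeta'(|y|)\,\frac{y_n}{|y|} \, d\|W\| = 0.
\]
The integrand is non-positive on the cone $Z$, so $Z \subset \{y_n = 0\}$. As $C \neq \R^n$, it follows that $C = \{y_n \leq 0\}$.

\medskip
\emph{Step 4: the density.} Let $Q := \{(y',y_n) : |y'| < 1,\ |y_n| < \varepsilon\}$, and let $S$ be the bottom face of this cylinder. For large $i$, the set $r_i^{-1}E$ contains a neighborhood of $S$. In the rescaled metrics, (\ref{eqn: outer}) therefore gives
\[
P(r_i^{-1}E; Q) + \mathcal{H}^{n-1}(S) \leq P(r_i^{-1}E \cap Q) \leq P(Q),
\]
where the first term is the perimeter inside $Q$. Letting $i \to \infty$ we find
\[
\omega_{n-1}\Theta(V,x) = \|W\|(B_1) = \|W\|(Q) \leq \omega_{n-1} + O(\varepsilon).
\]
Since $\varepsilon>0$ is arbitrary, $\Theta(V,x) \leq 1$.
\end{proof}

\section{The Outermost Generalized Trapped Surface} \label{sec: outermost}

We now apply the preceding results to the union of all trapped regions. Its boundary must be a horizon, since it could otherwise be pushed outward.

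\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $E$ be the closure of the union of all trapped regions. Choose trapped regions $A_1, A_2, \ldots$ whose union is dense in $E$. Put $E_0 := I$, and let $E_i$ be obtained by applying Proposition \ref{prop: hull} to $E_{i-1} \cup A_i$. Then $E$ is the closure of $\bigcup_i E_i$. By Proposition \ref{prop: limit}, it is an outer minimizing $\mathcal{C}^{1,\alpha}$-domain whose boundary $\Sigma$ is compact and has bounded mean curvature. By Lemma \ref{lem: barrier}, $\mc_\Sigma \leq f(\nu)$ almost everywhere.

Suppose that this inequality is strict on a set of positive measure. By Theorem \ref{thm: elliptic}, there are coordinates $(y,z)$ centered at a point of $\Sigma$ in which $E = \{z \leq u(y)\}$, the function $u$ has a second order Taylor polynomial $w$ at $0$, and the graph of $w$ satisfies $\mc < f(\nu)$ at the origin. Put
\[
\phi := z - w(y) + \eta|y|^2.
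\]
If $\eta>0$ is small, and $B$ is a sufficiently small open coordinate ball about the origin, then
\[
\mc(\phi) < f(\D\phi) \ \text{ on } B, \qquad \{\phi \leq 0\} \cap B \setminus \{0\} \subset \interior E.
\]
Let $\psi \geq 0$ be a smooth function on $B$ that vanishes on $\frac12 B$ and tends to $+\infty$ at $\partial B$. For a regular value $s>0$ of $\phi+\psi$, the set $A := \{\phi + \psi \leq s\}$ is a compact smooth domain with the origin in its interior. If $s$ is small, the compact set $A \setminus \frac12 B$ lies in $\interior E$, and hence in $E_i$ for some $i$. The part of $\partial A$ outside $E_i$ then lies in $\frac12 B$, where $\partial A$ is a level set of $\phi$. So $E_i \cup A$ satisfies $\mc \leq f$ in the barrier sense. It is thick by Lemma \ref{lem: basic}. Thus it is a trapped region containing a neighborhood of a point of $\partial E$, which contradicts the definition of $E$.

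Therefore $\mc_\Sigma = f(\nu)$ almost everywhere. By Theorem \ref{thm: elliptic}, the right-hand side is $\mathcal{C}^{0,\alpha}$, and then $\Sigma$ is $\mathcal{C}^{2,\alpha}$, for every $\alpha \in (0,1)$. Since $I \subset E \subset N \setminus T_1$, the open set $\Omega' := \Omega \setminus E$ has boundary $\partial_1\Omega \,\dot\cup\, \Sigma$. This proves (i).

If $\Omega''$ is as in (ii), then $(I \cup \Omega) \setminus \Omega''$ is a $\mathcal{C}^2$-domain with boundary $\Sigma''$. It is a trapped region by Lemma \ref{lem: basic} (b), so it lies in $E$. This proves (ii), and uniqueness follows from (i) and (ii). Finally, $\mathcal{H}^{n-1}(\Sigma) = P(E) \leq P(E \cup G)$ for every $G \subset \bar\Omega'$ of finite perimeter, because $E$ is outer minimizing. This is (iii).
\end{proof}

\begin{proof}[Proof of Conjecture \ref{conj}]
By (\ref{eqn: decay}) there is $R_0$ such that $\mc(|x|) > f(\D|x|)$ on the part $\{|x| \geq R_0\}$ of the chosen end. If $\partial U$ is any generalized trapped surface, then $\bar U$ misses this part, as one sees at a maximum of $|x|$ on $\bar U$.

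Let $\partial U_0$ be the given generalized trapped surface, and let $R > R_0$. Carry out the construction above in $\Omega := M \setminus (\bar U_0 \cup \{|x| \geq R\})$. It yields a generalized apparent horizon $\Sigma$, which bounds $\bar U_0 \cup E$. For any generalized trapped surface $\partial U$, the set $I \cup (\bar U \cap N)$ is a trapped region by Lemma \ref{lem: basic} (a) and (b). Hence $\bar U \subset \bar U_0 \cup E$. So $\Sigma$ encloses every generalized trapped surface. This determines $\Sigma$, which is in particular independent of $R$. Any compact hypersurface enclosing $\Sigma$ lies in $\bar\Omega'$ once $R$ is large, and so has at least the area of $\Sigma$ by (iii).
\end{proof}

\appendix

\section{Standard Results from Geometric Measure Theory} \label{sec: appendix}

We state here the classical results used above. They are local, and they hold in any $n$-manifold with a $\mathcal{C}^3$-metric. For the elementary properties of perimeter we refer to \cite{Maggi}.

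\begin{theorem}[De Giorgi, Simons, Tamanini] \label{thm: almost minimizers}
Let $2 \leq n \leq 7$ and let $O$ be open. Suppose that $F$ has finite perimeter and that $P(F) \leq P(G) + \Lambda|F \triangle G|$ whenever $F \triangle G \Subset O$. Then, after a change on a null set, $F \cap O$ is a $\mathcal{C}^{1,\alpha}$-domain in $O$ for some $\alpha>0$. The distributional mean curvature of its boundary is bounded by $\Lambda$.
\end{theorem}

See \cite[Part III]{Maggi}, and \cite{Simmons} for variable metrics. The mean curvature bound follows by taking first variations.

\begin{theorem}[Allard] \label{thm: Allard}
Let $\mathcal{V}$ be the class of integral $(n-1)$-varifolds $V$ that are supported in a fixed compact set and have mean curvature bounded by $\kappa$, in the sense that $|\delta V(X)| \leq \kappa\int|X|\,d\|V\|$ for all $\mathcal{C}^1$-vector fields $X$.

\emph{(a)} A sequence in $\mathcal{V}$ with bounded mass has a subsequence that converges in $\mathcal{V}$. The masses and the supports converge as well.

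\emph{(b)} Let $V \in \mathcal{V}$, $x \in \spt\|V\|$ and $r_i \searrow 0$. In a chart centered at $x$ with $g_{jk}(0) = \delta_{jk}$, a subsequence of $r_i^{-1}V$ converges, together with the supports, to a stationary integral cone $W$ in $\R^n$ with $\|W\|(B_1) = \omega_{n-1}\Theta(V,x)$. The supports of $V$ and $W$ have locally finite $\mathcal{H}^{n-1}$-measure.

\emph{(c)} If moreover $\Theta(V,x) \leq 1$, then $\spt\|V\|$ is an embedded $\mathcal{C}^{1,\alpha}$-hypersurface near $x$.
\end{theorem}

See \cite[\S\S 17, 24, 42]{LeonGMT}. The Riemannian case reduces to the Euclidean one by an isometric embedding.

\begin{theorem} \label{thm: elliptic}
Suppose that, in a chart, the graph of $u \in \mathcal{C}^{1,\beta}$, $\beta>0$, has bounded distributional mean curvature $\mc$. Then $u \in W^{2,q}_{loc} \cap \mathcal{C}^{1,\alpha}_{loc}$ for all $q<\infty$ and $\alpha \in (0,1)$. At almost every point $u$ has a second order Taylor expansion, from which $\mc$ is computed by the classical formula. If $\mc$ agrees almost everywhere with a $\mathcal{C}^{0,\alpha}$-function, then $u \in \mathcal{C}^{2,\alpha}_{loc}$.
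\end{theorem}

Difference quotients give $u \in W^{2,2}_{loc}$, after which the linear $L^q$ and Schauder theories apply \cite[Chapters 6, 8, 9]{GT}. For the Taylor expansion see \cite{CZ}.

\begin{lemma} \label{lem: density}
Let $F$ be a closed set of finite perimeter, and let $y$ lie in the closure of its complement. There are $c, r_0>0$, depending only on the geometry near $y$ and locally uniform in $y$, with the following property. If
\[
P(F) \leq P(F \cup B_r(y)) + |B_r(y) \setminus F| \quad \text{for all } r \leq r_0,
\]
then $|B_r(y) \setminus F| \geq c r^n$ for all $r \leq r_0$.
\end{lemma}

\begin{proof}
The function $m(r) := |B_r(y) \setminus F|$ is positive. For almost every $r$ the hypothesis gives $P(F;B_r(y)) \leq m' + m$. By the isoperimetric inequality,
\[
c_0\, m^{\frac{n-1}{n}} \leq P(B_r(y) \setminus F) \leq 2m' + m.
\]
If $r_0$ is small, the last term is at most half of the left-hand side. Then $(m^{1/n})' \geq c_0/(4n)$, and we integrate.
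\end{proof}

\end{document}
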